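\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,dsfont}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\id}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\cov}{\textnormal{Cov}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\convw}{\rightsquigarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of a limit theorem of Heinrichs and Dette]{A short proof of the Brownian limit in a self-normalized test for the trend of a locally stationary process}
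\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the model $X_{i,n}=\mu(i/n)+\eps_{i,n}$ with locally stationary errors, Heinrichs and Dette estimate the squared $L^2$-distance between the trend and a benchmark sequentially from a permuted sample. Their main theorem says that the rescaled estimation error converges to a multiple of Brownian motion. We give a short, self-contained proof, based on one fourth moment inequality that does not depend on the order of the observations. The proof needs less of the errors, the bandwidth and the block length than the original one. We also correct a sign in the limiting variance and the formulation of one assumption, and show by example that the statement fails without these corrections.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Self-normalization removes an unknown long-run variance from a test statistic, provided that this variance enters the limit only as a factor. In the model
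\begin{equation}\label{eq:model}
X_{i,n}=\mu(i/n)+\eps_{i,n},\qquad i=1,\dots,n,
\end{equation}
with non-stationary errors, ordinary partial sums lack this property. \cite{HD} restore it by reading the data in an order in which every initial segment is spread over the whole observation period. They obtain a pivotal test of the hypothesis $d_0\le\Delta$, where
\[
d_0^2=\int_0^1\big(\mu(x)-g(\mu)\big)^2\,\tau(\mathrm{d}x),
\]
$g(\mu)$ is a real benchmark and $\tau$ is a known measure. The test rests on their Theorem~3.4, a Brownian limit for a sequential estimator of $d_0^2$. (All our references to that paper concern the version arXiv:2005.11132.)

The original proof expands the local linear estimator separately in the interior and at the boundary, and approximates the errors by $m_n$-dependent variables. It then counts terms in moments of order eight and four, separates big from small blocks, and applies a chaining theorem. We replace these steps by three observations.
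\begin{enumerate}
\item The $L^4$-norm of $\sum_ic_i\eps_{i,n}$ is at most a constant times the Euclidean norm of $c$. This bound ignores the order of the data, and bisection turns it into a maximal inequality. That inequality controls every supremum in the proof.
\item One additional observation changes the integrated smoothing weights by a bounded amount in $\ell^1$. The weights may therefore be replaced by their limits without any rate of convergence, and no boundary kernel has to be computed.
\item Conditioning each block of the permutation on its own innovations makes the blocks independent. The inequality behind (1) bounds the error, so that neither small blocks nor a truncation sequence are needed.
\end{enumerate}
The only probabilistic results we quote are martingale convergence, Burkholder's inequality, Lyapunov's central limit theorem and the usual criterion for weak convergence in $\ell^\infty$.

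Read literally, the original statement is false for two reasons. A sign in the variance is wrong, and the assumption on the benchmark estimator does not control its weights at the points where they are used. We prove the statement with these two defects repaired, and all other hypotheses are kept or weakened. Section~\ref{sec2} defines the statistic. Section~\ref{sec3} states the theorem and compares it with the original. The proofs are given in Appendix~\ref{secA}.

\subsection{Related literature}
We know of no proof of the theorem other than that of \cite{HD}, whose outline we keep: expand the square, apply Lyapunov's theorem to blocks, and derive tightness from fourth moments. The closest later work is \cite{H25}, who proves a Brownian sheet limit for partial sums along the same permutation, using big and small blocks and chaining. That result assumes less of the errors than \cite{HD}, but does not treat the local linear estimator. It also points out that the sample fraction differs between blocks by the reciprocal of the block length, an effect that matters here too (Remark~\ref{rem:jump}). \cite{H26} uses a Gaussian approximation to treat linear functionals of kernel smoothers computed from the full sample. \cite{HR26} study Banach space valued partial sums in their natural order, and \cite{HM26} construct a different pivotal statistic for piecewise constant means.

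Our tools are classical. Martingale projections go back to \cite{Hannan} and, for the physical dependence measure, to \cite{Wu05}. We use the version that conditions on the most recent innovations, as in \cite{LXW}. Approximation by such conditional expectations already appears in \citet[Section~21]{Bill}. Lemma~\ref{lem:max} is a case of the maximal inequality of \cite{Moricz}, and we reproduce the bisection argument; see also \citet[Section~12]{Bill}. What we add is the reduction of the theorem to these tools, in particular observation (2).

\section{The statistic and mathematical preliminaries}\label{sec2}

We write $\|\cdot\|_q$ for the norm of $L^q([0,1])$ and $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2([0,1])$. An index $\tau$ indicates integration with respect to $\tau$, and $\|X\|_{q,\Omega}=(\ex|X|^q)^{1/q}$. The measure $\tau$ has a density $f_\tau$ that is piecewise continuous, that is, continuous except at finitely many points, where it has finite one-sided limits. For a function $a$ on $[0,1]$, let
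\[
a^\circ(x)=a(\lceil nx\rceil/n)
\]
be the step function with the same values at the design points. Thus $\|a^\circ\|_2^2=n^{-1}\sum_{i=1}^na^2(i/n)$.

\subsection{Sequential estimation from a permuted sample}

\begin{assumption}\label{ass:smooth}
The function $\mu$ has a Lipschitz continuous second derivative. The kernel $K:\R\to[0,\infty)$ is symmetric and Lipschitz continuous, vanishes outside $[-1,1]$ and has integral one.
\end{assumption}

For a block length $b_n$, put $\ell_n=\lfloor n/b_n\rfloor$ and $B_j=\{(j-1)b_n+1,\dots,jb_n\}$ for $1\le j\le\ell_n$. The permutation $T$ lists the first elements of all blocks, then the second elements, and so on:
\[
T_{q\ell_n+j}=(j-1)b_n+q+1\quad(0\le q<b_n,\ 1\le j\le\ell_n),\qquad T_k=k\quad(\ell_nb_n<k\le n).
\]
Let $A_k=\{T_1,\dots,T_k\}$, and fix any $\zeta\in(0,1)$. For $\lambda\in[\zeta,1]$ and $t\in[0,1]$, the local linear estimator $\hat\mu_h(\lambda,t)$ is the intercept $\beta_0$ of the minimizer of
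\[
\sum_{i\in A_{\lfloor\lambda n\rfloor}}\big(X_{i,n}-\beta_0-\beta_1(i/n-t)\big)^2K\Big(\frac{i/n-t}{h}\Big).
\]
Its Jackknife version \citep{SS} is $\tilde\mu_{h_n}=2\hat\mu_{h_n/\sqrt2}-\hat\mu_{h_n}$. Given an estimator $\hat g_n(\lambda)$ of $g(\mu)$, set
\[
d=\mu-g(\mu),\qquad \hat d_n(\lambda,\cdot)=\tilde\mu_{h_n}(\lambda,\cdot)-\hat g_n(\lambda),\qquad \hat d_{2,n}(\lambda)=\|\hat d_n(\lambda,\cdot)\|_{2,\tau}.
\]

\subsection{Locally stationary errors}

We use the framework of \cite{ZW}. Let $(\eta_i)_{i\in\Z}$ be independent and identically distributed, let $\Fc_i=(\dots,\eta_{i-1},\eta_i)$, and let $\Fc_i^*$ be $\Fc_i$ with $\eta_0$ replaced by an independent copy.

\begin{assumption}\label{ass:LS}
The errors in \eqref{eq:model} are $\eps_{i,n}=H(i/n,\Fc_i)$, where:
\begin{enumerate}
\item $\ex H(t,\Fc_0)=0$ for all $t\in[0,1]$, and $\sup_t\|H(t,\Fc_0)\|_{4,\Omega}<\infty$;
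\item $t\mapsto H(t,\Fc_0)$ is continuous with respect to $\|\cdot\|_{2,\Omega}$;
\item the numbers $\delta_s=\sup_t\|H(t,\Fc_s)-H(t,\Fc_s^*)\|_{4,\Omega}$ satisfy $\sum_{s\ge0}\delta_s<\infty$.
\end{enumerate}
\end{assumption}

The local long-run variance is $\sigma^2(t)=\sum_{s\in\Z}\gamma_s(t)$, where $\gamma_s(t)=\cov(H(t,\Fc_0),H(t,\Fc_s))$. By \eqref{eq:cov} below the series converges uniformly, so $\sigma^2$ is continuous.

\section{The limit theorem}\label{sec3}

For a function $a$ on $[0,1]$ and $\lambda\in[0,1]$, define
\[
Z_n(a,\lambda)=\frac1{\sqrt n}\sum_{i\in A_{\lfloor\lambda n\rfloor}}a(i/n)\,\eps_{i,n}.
\]

\begin{assumption}\label{ass:g}
There are deterministic functions $\omega_n$ such that
\begin{equation}\label{eq:g}
\lambda\sqrt n\big(\hat g_n(\lambda)-g(\mu)\big)=Z_n(\omega_n,\lambda)+o_\pr(1)
\end{equation}
uniformly in $\lambda\in[\zeta,1]$, and $\|\omega_n^\circ-\omega\|_2\to0$ for some $\omega\in L^2([0,1])$.
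\end{assumption}

\begin{assumption}\label{ass:seq}
We have $nh_n^2\to\infty$, $nh_n^6\to0$, $b_n\to\infty$ and $b_n^2=\Oc(n)$.
\end{assumption}

\begin{remark}\label{rem:ass}
The following two statements are proved in Section~\ref{sec:rem}.
\begin{enumerate}
\item[(i)] If $g(\mu)=c+\langle\psi,\mu\rangle$ with $\psi$ piecewise continuous, then $\hat g_n(\lambda)=g(\tilde\mu_{h_n}(\lambda,\cdot))$ satisfies Assumption~\ref{ass:g} with $\omega_n=\omega=\psi$. This covers constants and averages over a reference period.
\item[(ii)] The condition $\|\omega_n^\circ-\omega\|_2\to0$ holds if $\omega_n=\omega$ is Riemann integrable. It also holds if $\|\omega_n-\omega\|_2\to0$ and $\omega_n$ has total variation $o(\sqrt n)$, for example $\Oc(1/h_n)$.
\end{enumerate}
\end{remark}

\begin{theorem}\label{thm:main}
Under Assumptions \ref{ass:smooth}, \ref{ass:LS}, \ref{ass:g} and \ref{ass:seq}, the process $G_n(\lambda)=\lambda\sqrt n\,(\hat d_{2,n}^2(\lambda)-d_0^2)$ satisfies
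\begin{equation}\label{eq:main}
G_n\convw2\|d_\omega\sigma\|_2\,W\quad\text{in }\ell^\infty([\zeta,1]),\qquad d_\omega=f_\tau d-\omega\int_0^1d(x)\,\tau(\mathrm{d}x),
\end{equation}
where $W$ is a standard Brownian motion. The limit is zero if $d_0=0$.
\end{theorem}

\begin{remark}\label{rem:compare}
Assumptions \ref{ass:smooth}, \ref{ass:LS} and \ref{ass:seq} follow from those of \cite{HD}. These authors require, among other things, geometric decay of $\delta_s$, eight moments, a Lipschitz continuous filter, $\inf\sigma^2>0$, polynomial growth of $nh_n^4$ and $b_n$, and $b_n^3=o(n)$. For the benchmark they assume \eqref{eq:g} with Riemann integrable $\omega_n$ and
\begin{equation}\label{eq:printed}
\|\omega_n-\omega\|_4\to0,\qquad \sum_{j=1}^{\ell_n}\sum_{r=1}^{b_n}\big|\omega_n\big(\tfrac{jb_n}n\big)-\omega_n\big(\tfrac{jb_n+r}n\big)\big|=\Oc(b_n/h_n),
\end{equation}
where we omit terms with an argument beyond $1$. Our statement differs from theirs as follows; proofs are again in Section~\ref{sec:rem}.
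\begin{enumerate}
\item[(i)] They define $d_\omega$ with a plus sign, and with that sign the theorem is false. The error does not affect their self-normalized statistic, from which a non-zero factor $\|d_\omega\sigma\|_2$ cancels.
\item[(ii)] Only the values $\omega_n(i/n)$ enter \eqref{eq:g}, and $\|\omega_n-\omega\|_4$ does not depend on them. Under the literal condition \eqref{eq:printed} the theorem is therefore false with either sign. If $\omega_n$ is identified with $\omega_n^\circ$, the first part of \eqref{eq:printed} implies our condition, and the second part is not needed.
\item[(iii)] Our proof also covers the other natural repair. Keep \eqref{eq:g} and \eqref{eq:printed} literally, and add $\|\omega_n^\circ\|_4=\Oc(1)$, a bound that the original proof uses tacitly in checking Lyapunov's condition. Then \eqref{eq:main} holds if and only if $\|d_{\omega_n^\circ}\sigma\|_2\to\|d_\omega\sigma\|_2$. This is the convergence of Riemann sums that the original proof takes for granted.
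\end{enumerate}
\end{remark}

\appendix

\section{Proofs of main results}\label{secA}

Assumptions \ref{ass:smooth}, \ref{ass:LS} and \ref{ass:seq} are in force, and $n$ is large. We drop the index $n$ from $h_n$, $b_n$, $\ell_n$, $X_{i,n}$ and $\eps_{i,n}$, and note that $b=o(nh)$. We write $k=\lfloor\lambda n\rfloor$, and likewise $k',k''$ for $\lambda',\lambda''$. The symbol $|\cdot|$ denotes the Euclidean or the operator norm, and $C$ is a constant that may change from line to line.

Let $J_j=((j-1)b/n,jb/n]$. The set $A_k\cap B_j$ consists of the first $m_j(k)$ elements of $B_j$. Here $m_j(k)=q+\id(j\le p)$ if $k=q\ell+p<\ell b$ with $0\le p<\ell$, and $m_j(k)=b$ if $k\ge\ell b$. Hence $j\mapsto m_j(k)$ changes its value at most once, and
\begin{equation}\label{eq:count}
\max_{j,k}\Big|\frac{m_j(k)}b-\frac kn\Big|\le\frac1b+\frac bn\to0.
\end{equation}

\subsection{A maximal inequality}

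Let $\Gc_r=\sigma(\eta_u:u\ge r)$ and $P_r=\ex[\,\cdot\,|\Gc_r]-\ex[\,\cdot\,|\Gc_{r+1}]$. For $U=H(t,\Fc_i)$ we have
\begin{equation}\label{eq:proj}
\ex[U\,|\,\eta_{i-r+1},\dots,\eta_i]=\sum_{s=0}^{r-1}P_{i-s}U,
\end{equation}
and by martingale convergence this tends to $U$ in $L^4$ as $r\to\infty$. If $U'$ is $U$ with $\eta_{i-s}$ replaced by an independent copy, then $P_{i-s}U=\ex[U-U'|\Gc_{i-s}]$. Therefore $\|P_{i-s}U\|_{4,\Omega}\le\delta_s$. As the projections $P_r$ are mutually orthogonal,
\begin{equation}\label{eq:cov}
\big|\cov\big(H(t,\Fc_i),H(t',\Fc_{i+s})\big)\big|\le\sum_{r\ge0}\delta_r\delta_{r+|s|},
\end{equation}
which is summable over $s\in\Z$.

For martingale differences $D_i$, the inequalities of \cite{Burk} and Minkowski give $\|\sum D_i\|_{4,\Omega}^2\le C\|\sum D_i^2\|_{2,\Omega}\le C\sum\|D_i\|_{4,\Omega}^2$. For fixed $s$, the variables $P_{i-s}\eps_i$, taken in the order $i=n,\dots,1$, are martingale differences. Thus every bounded array of real numbers $c_{i,s}$ satisfies
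\begin{equation}\label{eq:master}
\Big\|\sum_{s\ge0}\sum_{i=1}^nc_{i,s}P_{i-s}\eps_i\Big\|_{4,\Omega}\le C\sum_{s\ge0}\delta_s\Big(\sum_{i=1}^nc_{i,s}^2\Big)^{1/2}.
\end{equation}
In particular, there is a constant $C_0$ such that $S(c)=\sum_{i=1}^nc_i\eps_i$ satisfies
\begin{equation}\label{eq:moment}
\|S(c)\|_{4,\Omega}\le C_0|c|\qquad\text{for all $n$ and all }c\in\R^n.
\end{equation}

\begin{lemma}\label{lem:max}
Let $c(0),\dots,c(p)\in\R^n$, and let $F$ be a function with $|c(l')-c(l)|^2\le F(l')-F(l)$ for all $l\le l'$. Then
\[
\Big\|\max_{l\le p}\big|S(c(l))-S(c(0))\big|\Big\|_{4,\Omega}\le7C_0\big(F(p)-F(0)\big)^{1/2}.
\]
In particular, for any function $a$ and $0\le\lambda'\le\lambda''\le1$,
\begin{equation}\label{eq:max}
\ex\sup_{\lambda'\le\lambda\le\lambda''}|Z_n(a,\lambda)-Z_n(a,\lambda')|^4\le C\Big(\frac1n\sum_{i\in A_{k''}\setminus A_{k'}}a^2(i/n)\Big)^2.
\end{equation}
\end{lemma}

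\begin{proof}
We use induction on $p$. Write $S_l=S(c(l))$ and $D=F(p)-F(0)$. The case $D=0$, which includes $p=0$, is trivial. Otherwise let $j$ be the first index with $F(j)-F(0)>D/2$. Then
\[
\max_l|S_l-S_0|\le|S_j-S_0|+\Big(\max_{l<j}|S_l-S_0|^4+\max_{l\ge j}|S_l-S_j|^4\Big)^{1/4}.
\]
The ranges $0,\dots,j-1$ and $j,\dots,p$ are both shorter than the original one, and $F$ grows by at most $D/2$ on each. By \eqref{eq:moment} and the induction hypothesis, the right-hand side has $L^4$-norm at most $C_0\sqrt D\,(1+7\cdot2^{-1/4})\le7C_0\sqrt D$. For \eqref{eq:max}, take $c_i(l)=n^{-1/2}a(i/n)\id(i\in A_{k'+l})$ and $F(l)=|c(l)|^2$.
\end{proof}

\subsection{The sequential estimator of the trend}

In this subsection all estimates are uniform in $\lambda\in[\zeta,1]$, in $t$ and in $i$. Put $x_i=(i/n-t)/h$, $v_i=(1,x_i)^\top$ and $K_i(t)=K(x_i)/h$. Then
\begin{equation}\label{eq:K}
\int_\R K_i(t)\diff t=1,\qquad\sum_{i=1}^nK_i(t)\le Cn,\qquad\sum_{i=1}^nK_i^2(t)\le Cn/h.
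\end{equation}
The normal equations give $\hat\mu_h(\lambda,t)=k^{-1}\sum_{i\in A_k}w_i(k,t)X_i$, where
\[
w_i(k,t)=(1,0)M_k(t)^{-1}v_iK_i(t),\qquad M_k(t)=\frac1k\sum_{i\in A_k}v_iv_i^\top K_i(t),
\]
provided that $M_k(t)$ is invertible. Let $\kappa_r=\int x^rK(x)\diff x$.

\begin{lemma}\label{lem:design}
For all $t\in[0,1]$ we have $|M_k(t)^{-1}|\le C$, and hence $|w_i(k,t)|\le CK_i(t)$. Moreover, there is a union $E_k$ of at most three intervals of length $2h$ such that, for $t\in[0,1]\setminus E_k$,
\[
w_i(k,t)=(1+o(1))K_i(t),\qquad\frac1k\sum_{i\in A_k}w_i(k,t)x_i^2=\kappa_2+\Oc\Big(\frac b{nh}\Big).
\]
\end{lemma}

\begin{proof}
Let $\rho_k$ equal $nm_j(k)/(kb)$ on $J_j$, $1\le j\le\ell$, and zero on the rest of $\R$. This function has at most three jumps, and $\rho_k=1+o(1)$ on $(0,\ell b/n]$ by \eqref{eq:count}. For $r=0,\dots,3$,
\begin{equation}\label{eq:riemann}
\nu_r:=\frac1k\sum_{i\in A_k}x_i^rK_i(t)=\int\rho_k(t+hx)\,x^rK(x)\diff x+\Oc\Big(\frac b{nh}\Big).
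\end{equation}
Indeed, $x^rK(x)$ is Lipschitz continuous, so each of the $\Oc(nh/b)$ intervals $J_j$ that meet $[t-h,t+h]$ causes an error $\Oc(b^2/(nh)^2)$. The fewer than $b$ indices $i>\ell b$ contribute $\Oc(b/(nh))$.

Since $1-\ell b/n=o(h)$, it follows that
\[
M_k(t)=\int_{-t/h}^{(1-t)/h}\begin{pmatrix}1&x\\x&x^2\end{pmatrix}K(x)\diff x+o(1).
\]
The integrand is positive semidefinite, and the range of integration contains $[0,1]$ or $[-1,0]$. The integral over either of these is a fixed positive definite matrix, which proves the first claim.

Let $E_k$ be the closed $h$-neighbourhood of the jumps of $\rho_k$. For $t\in[0,1]\setminus E_k$, the function $\rho_k$ equals a constant $\rho=1+o(1)$ on $[t-h,t+h]$, so $\nu_r=\rho\kappa_r+\Oc(b/(nh))$. As $\kappa_0=1$ and $\kappa_1=0$, the first row of $M_k(t)^{-1}$ is $(1/\rho,0)+\Oc(b/(nh))$. Multiplying it by $v_iK_i(t)$ and by $(\nu_2,\nu_3)^\top$ gives the other two claims.
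\end{proof}

\begin{lemma}\label{lem:linear}
For every piecewise continuous function $\phi$, uniformly in $\lambda\in[\zeta,1]$,
\[
\sqrt n\,\|\tilde\mu_h(\lambda,\cdot)-\mu\|_2^2=o_\pr(1),\qquad\lambda\sqrt n\,\langle\phi,\tilde\mu_h(\lambda,\cdot)-\mu\rangle=Z_n(\phi,\lambda)+o_\pr(1).
\]
\end{lemma}

\begin{proof}
It suffices to prove both statements with $\hat\mu_h-\frac12\kappa_2h^2\mu''$ in place of $\tilde\mu_h$. They then hold for the bandwidth $h/\sqrt2$ as well, and the terms in $\mu''$ cancel in the Jackknife combination. Write
\[
\hat\mu_h(\lambda,t)-\tfrac12\kappa_2h^2\mu''(t)-\mu(t)=R_k(t)+\xi_k(t),\qquad\xi_k(t)=\frac1k\sum_{i\in A_k}w_i(k,t)\eps_i.
\]

\emph{The deterministic part.} By definition, $k^{-1}\sum_{i\in A_k}w_i(k,t)v_i^\top=(1,0)$. Taylor's formula, Lemma~\ref{lem:design} and \eqref{eq:K} therefore give
\[
R_k(t)=\tfrac12h^2\mu''(t)\Big(\frac1k\sum_{i\in A_k}w_i(k,t)x_i^2-\kappa_2\Big)+\Oc(h^3).
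\]
This is $\Oc(h^2)$ on $E_k$ and $\Oc(h^3+hb/n)$ elsewhere. Hence $\|R_k\|_1=\Oc(h^3+hb/n)=o(n^{-1/2})$, and also $\|R_k\|_2^2=o(n^{-1/2})$. So $R_k$ is negligible in both statements.

\emph{The quadratic term.} Since $M_k(t)^{-1}$ is bounded, $|\xi_k(t)|\le Cn^{-1}|\sum_{i\in A_k}v_iK_i(t)\eps_i|$. Applying \eqref{eq:max} to both coordinates and using \eqref{eq:K}, we obtain
\[
\ex\max_k\|\xi_k\|_2^2\le\int_0^1\ex\max_k\xi_k^2(t)\diff t\le\frac C{nh}=o(n^{-1/2}).
\]
This proves the first statement. It also allows us to replace the factor $\lambda$ by $k/n$ in the second.

\emph{The linear term.} Put $\phi_i(k)=\langle\phi,w_i(k,\cdot)\rangle$. Then
\[
\frac kn\sqrt n\,\langle\phi,\xi_k\rangle-Z_n(\phi,\lambda)=\frac{S(c(k))}{\sqrt n},\qquad c_i(k)=\big(\phi_i(k)-\phi(i/n)\big)\id(i\in A_k).
\]
By Lemma~\ref{lem:design} the entries $c_i(k)$ are bounded. They are $o(1)$ whenever $[i/n-h,i/n+h]$ lies in $[0,1]\setminus E_k$ and contains no discontinuity of $\phi$. This excludes only $\Oc(nh)$ indices, so
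\begin{equation}\label{eq:small}
\max_k|c(k)|^2=o(n).
\end{equation}

Next, $M_k$ is the running mean of the matrices $v_iv_i^\top K_i$, and the norm of each of them has integral at most $2$. Thus $\int_0^1|M_{k+1}-M_k|\diff t\le4/(k+1)$. The identity $M_{k+1}^{-1}-M_k^{-1}=M_{k+1}^{-1}(M_k-M_{k+1})M_k^{-1}$ and \eqref{eq:K} yield
\[
\sum_{i=1}^n|\phi_i(k+1)-\phi_i(k)|\le C\int_0^1|M_{k+1}(t)-M_k(t)|\sum_{i=1}^nK_i(t)\diff t\le C.
\]
As $A_{k+1}$ has just one more element than $A_k$, we also have $\sum_i|c_i(k+1)-c_i(k)|\le C$. Because the entries are bounded, it follows that
\[
|c(k')-c(k)|^2\le C\sum_{i=1}^n|c_i(k')-c_i(k)|\le C(k'-k)\qquad(k\le k').
\]
Now cut the range of $k$ into $L$ intervals of length at most $n/L$. Apply \eqref{eq:moment} at their left endpoints, and Lemma~\ref{lem:max} with $F(l)=Cl$ on each of them. By \eqref{eq:small},
\[
n^{-2}\,\ex\max_k|S(c(k))|^4\le CL\big(n^{-2}\max_k|c(k)|^4+L^{-2}\big)\to C/L.
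\]
Since $L$ is arbitrary, the second statement follows.
\end{proof}

\begin{remark}\label{rem:jump}
The proof of Lemma~A.1 of \cite{HD} uses \eqref{eq:riemann} with $\rho_k$ replaced by $1$. But $\rho_k$ can have an interior jump of order $1/b$, which dominates $b/(nh)$ under their condition $b^2=o(nh)$. In the argument above the local value of $\rho_k$ cancels from the bias, and the linear term needs only $\rho_k\to1$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}

Let $\Pi_na$ equal the mean of $a$ on each interval $J_j$, and zero on $(\ell b/n,1]$.

\begin{lemma}\label{lem:fclt}
Let $a_n=a_n^\circ$ be step functions such that $(a_n^2)$ is uniformly integrable, $\|a_n-\Pi_na_n\|_2\to0$ and $\|a_n\sigma\|_2\to\varsigma$. Then $Z_n(a_n,\cdot)\convw\varsigma W$ in $\ell^\infty([0,1])$.
\end{lemma}

\begin{proof}
By \eqref{eq:max}, applied to $a_n-\Pi_na_n$, it suffices to consider
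\[
Z(\lambda):=Z_n(\Pi_na_n,\lambda)=\sum_{j=1}^\ell u_jV_j(\lambda),\qquad V_j(\lambda)=\frac1{\sqrt b}\sum_{i\in A_k\cap B_j}\eps_i,
\]
where $u_j$ is $\sqrt{b/n}$ times the mean of $a_n$ on $J_j$. Since $u_j^2\le\int_{J_j}a_n^2$ and $\sigma^2$ is continuous,
\begin{equation}\label{eq:u}
\sum_ju_j^2\le C,\qquad\max_ju_j^2\to0,\qquad\sum_ju_j^2\sigma^2(jb/n)\to\varsigma^2.
\end{equation}
By Theorems 1.5.4 and 1.5.6 of \cite{VW}, it is enough to show that the finite dimensional distributions converge and that
\[
\Delta_L=\max_{0\le l<L}\ \sup_{l/L\le\lambda\le(l+1)/L}|Z(\lambda)-Z(l/L)|
\]
tends to zero in probability as first $n\to\infty$ and then $L\to\infty$.

\emph{Tightness.} By \eqref{eq:count}, a $\lambda$-interval of length $1/L$ adds a fraction $1/L+o(1)$ of each block to the sample. Hence \eqref{eq:max} and \eqref{eq:u} give $\ex\Delta_L^4\le CL(1/L+o(1))^2\to C/L$.

\emph{Covariances.} Fix $\lambda$, $\lambda'$ and a lag $s\in\Z$. By \eqref{eq:count}, there are $(\lambda\wedge\lambda')b+o(b)$ indices $i\in A_k\cap B_j$ with $i+s\in A_{k'}\cap B_j$. For these, $\cov(\eps_i,\eps_{i+s})=\gamma_s(jb/n)+o(1)$ by Assumption~\ref{ass:LS}\,(2). Both errors are uniform in $i$ and $j$. Summing over $s$, with \eqref{eq:cov} as a dominating sequence, we get
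\begin{equation}\label{eq:blockcov}
\max_j\big|\cov\big(V_j(\lambda),V_j(\lambda')\big)-(\lambda\wedge\lambda')\sigma^2(jb/n)\big|\to0.
\end{equation}

\emph{Normality.} Fix $\lambda_1,\dots,\lambda_p\in[0,1]$ and $\theta_1,\dots,\theta_p\in\R$, and put
\[
Y_j=\sum_{l=1}^p\theta_lV_j(\lambda_l),\qquad Y_j'=\ex[Y_j\,|\,\eta_i,\ i\in B_j].
\]
The variables $Y_1',\dots,Y_\ell'$ are independent and centered, and $\|Y_j'\|_{4,\Omega}\le\|Y_j\|_{4,\Omega}\le C$ by \eqref{eq:moment}. If $i$ is the $r$-th element of its block, then by \eqref{eq:proj} the conditioning removes from $\eps_i$ exactly the terms $P_{i-s}\eps_i$ with $s\ge r$. For a given $s$ this concerns $s\wedge b$ indices in each block. So \eqref{eq:master} gives, uniformly in $y\in\R^\ell$,
\begin{equation}\label{eq:couple}
\Big\|\sum_jy_j(Y_j-Y_j')\Big\|_{4,\Omega}\le C|y|\sum_{s\ge0}\delta_s\Big(\frac sb\wedge1\Big)^{1/2}=o(1)\,|y|.
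\end{equation}
Taking coordinate vectors for $y$ shows that $\max_j|\ex(Y_j')^2-\ex Y_j^2|\to0$. Together with \eqref{eq:u} and \eqref{eq:blockcov}, this yields
\[
\sum_j\ex(u_jY_j')^2\to\varsigma^2\sum_{l,l'}\theta_l\theta_{l'}(\lambda_l\wedge\lambda_{l'}),\qquad\sum_j\ex(u_jY_j')^4\le C\max_ju_j^2\to0.
\]
By Lyapunov's theorem, or Chebyshev's inequality if the limiting variance is zero, $\sum_ju_jY_j'\convw\varsigma\sum_l\theta_lW(\lambda_l)$. By \eqref{eq:couple} with $y=u$, the sum $\sum_ju_jY_j=\sum_l\theta_lZ(\lambda_l)$ has the same limit. The Cram\'er--Wold device completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $\hat d_n-d=(\tilde\mu_h-\mu)-(\hat g_n-g(\mu))$. Since $\|\omega_n^\circ\|_2$ is bounded, \eqref{eq:g} and \eqref{eq:max} give $\sup_\lambda|\hat g_n(\lambda)-g(\mu)|=\Oc_\pr(n^{-1/2})$. Using \eqref{eq:g} and Lemma~\ref{lem:linear} with $\phi=f_\tau d$, we obtain
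\begin{equation}\label{eq:expansion}
\begin{split}
G_n(\lambda)&=2\lambda\sqrt n\,\langle f_\tau d,\hat d_n(\lambda,\cdot)-d\rangle+\lambda\sqrt n\,\|\hat d_n(\lambda,\cdot)-d\|_{2,\tau}^2\\
&=2Z_n(a_n,\lambda)+o_\pr(1)
\end{split}
\end{equation}
uniformly in $\lambda\in[\zeta,1]$, where $a_n=(f_\tau d)^\circ-\omega_n^\circ\int_0^1d(x)\,\tau(\mathrm{d}x)$.

By Assumption~\ref{ass:g}, $a_n\to d_\omega$ in $L^2$, so $(a_n^2)$ is uniformly integrable. The operators $\Pi_n$ are contractions of $L^2$. They converge to the identity on continuous functions, and hence on all of $L^2$. Therefore $\Pi_na_n\to d_\omega$ too, and Lemma~\ref{lem:fclt} applies with $\varsigma=\|d_\omega\sigma\|_2$. Finally, if $d_0=0$, then $f_\tau d=0$ almost everywhere, and so $d_\omega=0$ almost everywhere.
\end{proof}

\subsection{Proof of the statements in Remarks \ref{rem:ass} and \ref{rem:compare}}\label{sec:rem}

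Remark~\ref{rem:ass}\,(i) is Lemma~\ref{lem:linear} with $\phi=\psi$. For (ii), let $o_i$ be the oscillation of $\omega_n$ on $[(i-1)/n,i/n]$, so that $\|\omega_n^\circ-\omega_n\|_2^2\le n^{-1}\sum_io_i^2$. This bound tends to zero for a fixed Riemann integrable function. In general it is at most $1/n$ times the squared total variation of $\omega_n$.

For Remark~\ref{rem:compare}\,(i) and (ii), let $\tau$ be Lebesgue measure, let $\mu\equiv1$, and let the errors be independent and standard normal. Take $g(\mu)=\frac12\int_0^1\mu(x)\diff x$ and $\hat g_n(\lambda)=(2k)^{-1}\sum_{i\in A_k}X_i$. Then $d\equiv\frac12$ and $\sigma\equiv1$. Both Assumption~\ref{ass:g} and \eqref{eq:printed} hold with $\omega_n=\omega\equiv\frac12$. Theorem~\ref{thm:main} gives $G_n\convw W/2$, whereas the plus sign would give $3W/2$. The same estimator also satisfies \eqref{eq:g} and \eqref{eq:printed} with $\omega_n(x)=\frac12\id(nx\in\Z)$ and $\omega\equiv0$. With these functions either sign would give the wrong limit $W$.

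For (iii), note that \eqref{eq:expansion} used only \eqref{eq:g} and the boundedness of $\|\omega_n^\circ\|_2$. Now $a_n$ is bounded in $L^4$, so $(a_n^2)$ is uniformly integrable. Put $e_n=\omega_n^\circ-\Pi_n\omega_n^\circ$. The mean absolute deviation of a function from its mean is at most twice that from any constant. Hence, by \eqref{eq:printed}, the intervals $J_2,\dots,J_\ell$ contribute $\Oc(b/(nh))$ to $\|e_n\|_1$. By H\"older's inequality the rest of $[0,1]$ contributes $\Oc((b/n)^{3/4})$. Thus $\|e_n\|_2\le\|e_n\|_1^{1/3}\|e_n\|_4^{2/3}\to0$, and so $\|a_n-\Pi_na_n\|_2\to0$. By Lemma~\ref{lem:fclt}, $G_n\convw2\varsigma W$ along every subsequence on which the bounded sequence $\|a_n\sigma\|_2=\|d_{\omega_n^\circ}\sigma\|_2+o(1)$ converges to a limit $\varsigma$. This proves the equivalence. \qed

\end{document}
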